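# Cambrian lattices and ideals of root posets are derived equivalent in all classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton conjectured that the Cambrian lattices of a finite root system are derived equivalent to the distributive lattice of order ideals of its root poset. We prove this in types $A$, $B$, $C$, $D$ and $G_2$. In particular, the Tamari lattice is derived equivalent to the lattice of Dyck paths ordered by inclusion. We also prove that all alt $\nu$-Tamari lattices of a fixed path $\nu$ are derived equivalent. It follows that the ideal lattices of the classical root posets, the $m$-Tamari lattices and the rational Tamari lattices are fractionally Calabi–Yau.

## 1. Introduction

Fix a field $K$. For finite posets, write $P\sim Q$ if their incidence algebras over $K$ have equivalent bounded derived categories. Write $J(P)$ for the lattice of lower sets of $P$.

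Foissy [F, Theorem 32] showed that two natural bases of the primitive part of the infinitesimal Hopf algebra of planar forests are related by $p_t=\sum_{s\le\kappa(t)}f_s$, where $\le$ is the Tamari order. This is the relation between the projective and simple modules of the Tamari lattice. So these primitive spaces are the Grothendieck groups of the derived categories of Tamari lattices. We study the categories themselves, and their analogues for other root systems.

An irreducible finite crystallographic root system $\Phi$ has two kinds of lattices counted by its Catalan number. The first are Reading's Cambrian lattices [Re], which are the lattices of torsion classes of Dynkin type [IT]. The second is $J(\Phi^+)$, the lattice of nonnesting partitions. In type $A$, the first kind includes the Tamari lattice and the second is the Dyck lattice.

**Conjecture** (Chapoton; see [C12], [C23, §4] and the introduction of [Y]). *Every Cambrian lattice of type $\Phi$ is derived equivalent to $J(\Phi^+)$.*

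Chapoton also conjectured that $J(\Phi^+)$ is fractionally Calabi–Yau, meaning that a power of its Serre functor $\mathbb S$ is a shift; see [Y, CDIM].

### Previous results

- Cambrian lattices of the same Dynkin type are derived equivalent to one another: Ladkani [L1] for quivers, and Goguet [Gog] in general. The same holds for the posets of tilting modules of Dynkin quivers [L2].
- Tamari lattices are fractionally Calabi–Yau (Rognerud [Ro]). Kleinau [K] proved $\mathbb S^{2h+2}\cong[2N]$ for all Cambrian lattices, where $h$ is the Coxeter number and $N=|\Phi^+|$.
- The ideal lattice of a rectangle is fractionally Calabi–Yau (Gottesman [Got]). Pan [P] proved $\mathbb S^{a+b+1}\cong[(a-1)(b-1)]$ for the lattice of $(a,b)$-Dyck paths with $a,b$ coprime.
- For the conjecture itself, Chapoton [C23, §4] reports that the Tamari and Dyck lattices have the same Coxeter polynomial for $n\le9$. He announces work in preparation with Ladkani on this case and on the alt-Tamari lattices of [Che]. I know of no available proof of that case, and of no proof or announcement for the families $B$, $C$, $D$.

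### New results

**Theorem A.** *If $\Phi$ has type $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$, then every Cambrian lattice of type $\Phi$ is derived equivalent to $J(\Phi^+)$.*

**Theorem B.** *For every lattice path $\nu$, all the alt $\nu$-Tamari lattices of Ceballos–Chenevière [CC] are derived equivalent. In particular, the $\nu$-Tamari lattice is derived equivalent to the distributive lattice of paths weakly above $\nu$.*

**Theorem C.** *For a quiver of type $A$ or $D$, the poset of basic tilting modules is derived equivalent to $J(\Phi^+\setminus\{\text{simple roots}\})$.*

Derived equivalences preserve Serre functors and Euler forms. Combining Theorems A and B with the results of Kleinau and Pan quoted above gives the following.

**Corollary D.**

1. *For $\Phi$ as in Theorem A, the lattice $J(\Phi^+)$ satisfies $\mathbb S^{2h+2}\cong[2N]$.*
2. *For coprime $a,b$, the rational $(a,b)$-Tamari lattice satisfies $\mathbb S^{a+b+1}\cong[(a-1)(b-1)]$. This includes the $m$-Tamari lattices, where $(a,b)=(n,mn+1)$.*
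3. *The posets compared in each of Theorems A–C have integrally congruent zeta matrices, and hence equal Coxeter polynomials.*

Part 1 is new for the families $B$, $C$, $D$; type $A$ is covered by [P]. I do not prove the conjecture for $F_4$, $E_6$, $E_7$ or $E_8$.

### Method

We describe Cambrian lattices using a stack and root-poset ideals using a queue. The maps that assemble a stack are double adjoints of those that assemble a queue, and a tilting module exchanges the two. This settles types $A$, $B$ and $C$. Type $D$ needs a second tilting construction, which replaces the lower boundary of a square by its upper boundary.

Lemma 1 combines two known ideas. One is that Serre functors intertwine double adjoints. The other is to glue tilting objects by Kan extension, as in [As, CLR]. The use of order-enriched functors on finite chains is inspired by [Dy].

## 2. Two tilting lemmas

A *module* over a finite poset $P$ is a functor from $P^{\mathrm{op}}$ to finite-dimensional vector spaces. For a convex subset $C$, let $K_C$ be the module equal to $K$ on $C$, with identity maps, and zero elsewhere. The indecomposable projectives are $\Pi_x=K_{\le x}$ and the indecomposable injectives are $K_{\ge x}$. They satisfy
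$$\operatorname{Hom}(\Pi_x,M)=M(x),\qquad \operatorname{Hom}(M,K_{\ge x})=M(x)^*.$$
Incidence algebras have finite global dimension, so each of these two families generates $D^b(P)$.

We use the following case of the tilting theorem [Ri].

**Tilting criterion.** Let $Q$ be a finite poset and let $(T_q)_{q\in Q}$ be $P$-modules generating $D^b(P)$. Suppose that:

- $\operatorname{Ext}^{i}(T_q,T_{q'})=0$ for all $i>0$;
- $\operatorname{Hom}(T_q,T_{q'})=0$ unless $q\le q'$;
- for $q\le q'$, this Hom space has a one-element basis $\phi_{q'q}$, and $\phi_{q''q'}\phi_{q'q}=\phi_{q''q}$.

Then $P\sim Q$.

### 2.1 Double adjoints

A *diagram* $f$ over a finite poset $S$ consists of finite posets $F_s$ and monotone maps $f_{s's}:F_s\to F_{s'}$ for $s\le s'$, forming a functor. Its Grothendieck construction $\int f$ is the poset of pairs $(s,x)$ with $x\in F_s$, where
$$(s,x)\le(s',y)\iff s\le s'\ \text{ and }\ f_{s's}(x)\le y .$$

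**Lemma 1.** *Let $\ell$ and $r$ be diagrams over $S$ with the same posets $F_s$. Suppose that for all $s\le s'$ there is a monotone map $g_{ss'}:F_{s'}\to F_s$ such that*
$$\ell_{s's}(x)\le y\iff x\le g_{ss'}(y),\qquad g_{ss'}(y)\le x\iff y\le r_{s's}(x).$$
*Then $\int\ell\sim\int r$.*

*Proof.* Put $P=\int r$. For an $F_s$-module $M$, define a $P$-module by
$$(E_sM)(t,w)=\begin{cases}M(r_{st}(w))&\text{if }t\le s,\\0&\text{otherwise.}\end{cases}$$
For $t\le s$, the point $(s,r_{st}(w))$ is the least point of the fibre $F_s$ above $(t,w)$. Hence any morphism $M\to M'|_{F_s}$ extends uniquely to a morphism $E_sM\to M'$. So $E_s$ is left adjoint to restriction to $F_s$. It is exact and sends $\Pi_x$ to $\Pi_{(s,x)}$.

Put $T_{(s,x)}=E_sK_{\ge x}$. The injectives generate $D^b(F_s)$, so the modules $T_{(s,x)}$ generate every projective $P$-module, and therefore $D^b(P)$.

The restriction of $T_{(s',y)}$ to $F_s$ is zero unless $s\le s'$. If $s\le s'$, it is
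$$K_{\{w\,:\,y\le r_{s's}(w)\}}=K_{\ge g_{ss'}(y)},$$
which is injective. By adjunction, all higher Ext groups between the $T$'s vanish. Moreover, $\operatorname{Hom}(T_{(s,x)},T_{(s',y)})$ is $K$ if $s\le s'$ and $x\le g_{ss'}(y)$, and is zero otherwise. This condition says that $(s,x)\le(s',y)$ in $\int\ell$.

When it holds, the Hom space is spanned by the following morphism. It is the identity of $K$ at the points $(t,w)$ with $t\le s$ in the support of $T_{(s',y)}$, and it is zero elsewhere. These morphisms are closed under composition, so the tilting criterion applies. ∎

### 2.2 The two boundaries of a square

Write $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. Let $Y$ be a finite poset and $Z\subseteq Y$ an upper set. Let $u,v:Z\to\mathbb Z$ be monotone maps with $u\le v$. Inside the product poset $Y\times\mathbb Z^2$, put
$$\begin{aligned}
Z_-&=\{(z,a,b): z\in Z,\ a\wedge b=u(z),\ a\vee b\le v(z)\},\\
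Z_+&=\{(z,a,b): z\in Z,\ a\wedge b\ge u(z),\ a\vee b=v(z)\}.
\end{aligned}$$

**Lemma 2.** *Let $O\subseteq(Y\setminus Z)\times\mathbb Z^2$ be finite. Suppose that $a\wedge b\le u(z)$ whenever $(y,a,b)\in O$, $z\in Z$ and $y\le z$. Then $O\cup Z_-\sim O\cup Z_+$.*

*Proof.* Put $P=O\cup Z_-$ and $Q=O\cup Z_+$. For $q\in Q$, let $T_q=K_{\{p\in P\,:\,p\le q\}}$. These modules are nonzero. For $q\le q'$, let $\phi_{q'q}$ be the inclusion.

If $q\in O$, then $T_q=\Pi_q$, so the Hom and Ext conditions hold for all pairs $(q,q')$.

Now let $q=(z,a,b)\in Z_+$, and write $u=u(z)$, $v=v(z)$. Consider three points of $P$:
$$q_0=(z,u,u),\qquad q_1=(z,a,u),\qquad q_2=(z,u,b).$$
Every $(y,a',b')\in P$ with $y\le z$ has $a'\wedge b'\le u$. So a point of $P$ is below $q$ exactly when it is below $q_1$ or $q_2$. It is below both exactly when it is below $q_0$. This gives a projective resolution
$$0\to\Pi_{q_0}\to\Pi_{q_1}\oplus\Pi_{q_2}\to T_q\to0.\tag{1}$$
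Thus $\mathbf R\!\operatorname{Hom}(T_q,T_{q'})$ is the complex
$$T_{q'}(q_1)\oplus T_{q'}(q_2)\longrightarrow T_{q'}(q_0).\tag{2}$$

If $q_0\not\le q'$, this complex is zero, and $q\not\le q'$. Otherwise $q'=(z',a',b')$ lies in $Z_+$, because $Z$ is an upper set. Then $a'\vee b'=v(z')\ge v$, so at least one of $q_1,q_2$ is below $q'$. Hence (2) is surjective. Its kernel is $K$ if both are below $q'$, that is, if $q\le q'$, and is zero otherwise.

It remains to prove generation. For each $z\in Z$, the corners $(z,v,u)$ and $(z,u,v)$ lie in $P\cap Q$, so their projectives are among the $T_q$. Sequence (1) for $q=(z,v,v)$ then yields $\Pi_{(z,u,u)}$. Sequence (1) for $q=(z,a,v)$ and $q=(z,v,b)$ yields all $\Pi_{(z,a,u)}$ and $\Pi_{(z,u,b)}$. ∎

## 3. Stacks and queues

Let $\Delta_\bullet$ be the category of chains $[m]=\{0<\dots<m\}$, $m\ge0$, and monotone maps fixing $0$. Parallel maps are ordered pointwise.

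A *chain functor* is a functor $X$ from $\Delta_\bullet$ to finite posets such that $f\le f'$ implies $X(f)\le X(f')$. A *base* is a finite poset $S$ with a functor to $\Delta_\bullet$, written $s\mapsto[m_s]$, with transition maps $f_{s's}$. Let $S\ltimes X$ be the Grothendieck construction of the diagram $s\mapsto X[m_s]$.

For $f:[m]\to[m']$, define $\mathsf Lf,\mathsf Rf:[m+1]\to[m'+1]$ by adjoining a new bottom or a new top. For $i\in[m]$,
$$\mathsf Lf(0)=0,\quad \mathsf Lf(i+1)=f(i)+1;\qquad \mathsf Rf(i)=f(i),\quad \mathsf Rf(m+1)=m'+1.$$
Also let $f|_k:[k]\to[f(k)]$ be the restriction of $f$.

We define three operations on bases.

- $S\mathsf L$ and $S\mathsf R$ have underlying poset $S$ and chains $[m_s+1]$. Their transition maps are $\mathsf Lf_{s's}$ and $\mathsf Rf_{s's}$ respectively.
- $S\mathsf P$ is the poset $\int f=\{(s,k):k\in[m_s]\}$. The chain at $(s,k)$ is $[k]$, and the transition maps are obtained by restricting the $f_{s's}$.

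There are three corresponding operations on chain functors.

- $\mathsf LX=X\circ\mathsf L$ and $\mathsf RX=X\circ\mathsf R$.
- $(\mathsf PX)[m]$ is the Grothendieck construction of $X[0]\to\dots\to X[m]$, along the standard inclusions of chains. A map $f$ acts by $(k,\xi)\mapsto(f(k),X(f|_k)\xi)$.

These are again chain functors. For $\mathsf PX$, the action of $f$ is monotone because restrictions commute with standard inclusions. If $f\le f'$, then $f|_k\le f'|_k$ as maps into $[f'(k)]$, which gives $(\mathsf PX)(f)\le(\mathsf PX)(f')$.

Directly from the definitions,
$$(S\mathsf O)\ltimes X=S\ltimes(\mathsf OX)\qquad\text{for }\mathsf O\in\{\mathsf L,\mathsf R,\mathsf P\}.\tag{3}$$

For a word $w$ in $\mathsf L,\mathsf R,\mathsf P$, let $S_w$ be the result of applying its letters, from left to right, to the one-point base with chain $[0]$.

**Theorem 3.** *Suppose $w'$ is obtained from $w$ by changing some letters $\mathsf L$ to $\mathsf R$ and some letters $\mathsf R$ to $\mathsf L$. Then $S_w\ltimes X\sim S_{w'}\ltimes X$ for every chain functor $X$. In particular, $S_w\sim S_{w'}$.*

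*Proof.* We may assume $w=w_1\mathsf Lw_2$ and $w'=w_1\mathsf Rw_2$. By (3), the two posets are $(S\mathsf L)\ltimes X'$ and $(S\mathsf R)\ltimes X'$, where $S=S_{w_1}$ and $X'=w_2X$.

For $f:[m]\to[m']$ in $\Delta_\bullet$, define $g:[m'+1]\to[m+1]$ by
$$g(j)=\#\{i\in[m]:f(i)<j\}.$$
This map belongs to $\Delta_\bullet$, and
$$\mathsf Lf(i)\le j\iff i\le g(j),\qquad g(j)\le i\iff j\le\mathsf Rf(i).$$
Equivalently,
$$\mathrm{id}\le g\circ\mathsf Lf,\qquad \mathsf Lf\circ g\le\mathrm{id},\qquad \mathrm{id}\le\mathsf Rf\circ g,\qquad g\circ\mathsf Rf\le\mathrm{id}.$$
The chain functor $X'$ preserves these four inequalities. So Lemma 1 applies, with $\ell_{s's}=X'(\mathsf Lf_{s's})$ and $r_{s's}=X'(\mathsf Rf_{s's})$. For the last assertion, take $X$ to be a point. ∎

**A concrete description of $S_w$.** Start with a one-element chain and read $w$ from left to right.

- $\mathsf R$ inserts a new top element.
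- $\mathsf L$ inserts a new bottom element.
- $\mathsf P$ chooses an element of the current chain, records it, and deletes all larger elements.

Name each inserted element by the position of the letter that inserts it. Every chain that occurs is then a subchain of the chain obtained when nothing is deleted. By induction on the length of $w$, the poset $S_w$ is the set of possible *records* $(k_1,k_2,\dots)$, ordered componentwise. The chain attached to a record is its final chain, and the transition maps are the inclusions between final chains.

## 4. Proof of Theorem B

We recall the definition from [CC]. Let $\nu=E^{\nu_0}NE^{\nu_1}\cdots NE^{\nu_r}$, and choose integers $0\le\delta_i\le\nu_i$ for $1\le i\le r$. The elements of $\mathrm{Tam}_\nu(\delta)$ are the paths weakly above $\nu$ with the same endpoints.

Along such a path, the $i$-th north step raises the *altitude* by $\delta_i$, and each east step lowers it by $1$. Let $p$ be the middle point of a factor $EN$, and let $q$ be the next point of the path with the same altitude. A *rotation* moves this east step to just after the subpath from $p$ to $q$. Rotations generate the order. The choice $\delta_i=\nu_i$ gives the $\nu$-Tamari lattice, and $\delta=0$ gives the inclusion order.

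Put
$$w=\mathsf R^{\nu_0}\prod_{i=1}^r\left(\mathsf P\,\mathsf R^{\delta_i}\mathsf L^{\nu_i-\delta_i}\right).$$
By Theorem 3, it suffices to prove $\mathrm{Tam}_\nu(\delta)\cong S_w$.

Read a path as instructions, starting from a chain with $\nu_0+1$ elements. An east step deletes the top element. The $i$-th north step records the top element as $k_i$, then inserts $\delta_i$ elements at the top and $\nu_i-\delta_i$ at the bottom. The path stays weakly above $\nu$ exactly when the chain stays nonempty. The final east steps are forced by the endpoint. So paths are in bijection with the records for $w$.

Consider a rotation at the $i$-th north step, and let $e$ be the element deleted by the preceding east step. Then $e$ is the successor of $k_i$ in the chain presented to the $i$-th letter $\mathsf P$. Between $p$ and $q$, the altitude relative to $p$ is the number of elements above $k_i$. It is positive at every point strictly between $p$ and $q$. Postponing the deletion of $e$ until $q$ therefore changes $k_i$ to $e$ and changes no other recorded element. So rotations increase records.

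Conversely, let $k<k'$ be records, and let $i$ be the first position where they differ. The $i$-th letter $\mathsf P$ is presented with the same chain in both runs, and $k_i$ is not its top element. Hence the path of $k$ has an east step immediately before its $i$-th north step. Rotating there gives a record $k''$ with $k<k''\le k'$. By iteration, $k'$ is reached from $k$ by rotations. ∎

## 5. Cambrian lattices from a stack

Theorem A is trivial in rank one. Fix $n\ge2$; we treat types $A_n$, $B_n$, $C_n$ and $D_{n+1}$. Define the stack and queue bases
$$\mathrm{St}_n=S_{(\mathsf{RP})^{n-1}\mathsf R},\qquad \mathrm{Qu}_n=S_{(\mathsf{LP})^{n-1}\mathsf L}.$$

We need three chain functors. The first is $X^A[m]=[m]$.

Next, let $X^D[m]$ be the set of triples $(I,a,b)$, where $a,b\in[m]$ and $I$ is a lower set of $[1,m]^2$ that is invariant under transposition and satisfies
$$[1,a\vee b]^2\ \subseteq\ I\ \subseteq\ [1,a\vee b]^2\cup\{(i,j):i\wedge j\le a\wedge b\}.\tag{4}$$
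Order the triples componentwise. A map $f$ acts by
$$(I,a,b)\longmapsto\Bigl(\ \bigcup_{(i,j)\in I}[1,f(i)]\times[1,f(j)],\ f(a),\ f(b)\Bigr).$$
This action preserves (4), is functorial, and is monotone both in the triple and in $f$. So $X^D$ is a chain functor.

Finally, let $X^B\subseteq X^D$ be the subfunctor defined by $a=b$. In this case (4) says exactly that $a$ is the side of the largest square contained in $I$. So $X^B[m]$ is the poset of all symmetric lower sets of $[1,m]^2$.

**Proposition 4.** *The posets $\mathrm{St}_n\ltimes X^A$, $\mathrm{St}_n\ltimes X^B$ and $\mathrm{St}_n\ltimes X^D$ are Cambrian lattices of types $A_n$, $B_n$ and $D_{n+1}$ respectively.*

*Proof.* Let $Q$ be the quiver of type $D_{n+1}$ with arrows
$$+\ \to\ n-1,\qquad -\ \to\ n-1,\qquad n-1\to n-2\to\dots\to1.$$
Its lattice of torsion classes $\operatorname{tors}Q$ is Cambrian [IT]. So is $(\operatorname{tors}Q)^{\mathrm{op}}\cong\operatorname{tors}(Q^{\mathrm{op}})$. We show that $(\operatorname{tors}Q)^{\mathrm{op}}\cong\mathrm{St}_n\ltimes X^D$.

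*Step 1: indecomposables and their quotients.* Give vertex $i$ the simple root $\epsilon_i-\epsilon_{i+1}$, and vertex $\pm$ the simple root $\epsilon_n\pm\epsilon_0$. With indices in $[1,n]$, the indecomposable representations are as follows.

| Module | Dimension vector | Dimension vectors of its nonzero quotients |
|---|---|---|
| $U_{ij}$, $i<j$ | $\epsilon_i-\epsilon_j$ | $\epsilon_l-\epsilon_j$ with $i\le l<j$ |
| $V_i^\pm$ | $\epsilon_i\pm\epsilon_0$ | $\epsilon_l\pm\epsilon_0$ (same sign) with $l\ge i$ |
| $W_{ij}$, $i<j$ | $\epsilon_i+\epsilon_j$ | $\epsilon_l\pm\epsilon_0$ with $l\ge j$, and $\epsilon_k+\epsilon_l$ with $k\ge i$, $l\ge j$ |

The first two rows describe uniserial modules. For the third, note that
$$W_{ij}=(V_i^+\oplus V_i^-)/U_{ij},$$
with $U_{ij}$ embedded diagonally. A quotient that vanishes at the vertex $\mp$ is a quotient of $W_{ij}/V_i^\mp\cong V_j^\pm$. The other quotients correspond to quotients of the restriction of $W_{ij}$ to the vertices $1,\dots,n-1$. That restriction is $U_{in}\oplus U_{jn}$, with $U_{nn}=0$, which gives the stated list. The third row also holds for $W_{ii}:=V_i^+\oplus V_i^-$.

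*Step 2: coordinates on torsion classes.* View $x=(x_0,\dots,x_n)\in\mathbb R^{n+1}$ as the linear form $\epsilon_i\mapsto x_i$. Let $\mathcal T_x$ consist of the modules all of whose nonzero quotients have positive $x$-value. This is a torsion class. Since $Q$ is representation-finite, every torsion class equals $\mathcal T_x$ for all $x$ in some nonempty open set [BST]. We may therefore restrict to *generic* $x$, meaning that the $|x_i|$ are distinct and nonzero.

For $1\le i\le n$ and $1\le j<n$, put
$$y_i=\min(x_i,\dots,x_n),\qquad k_j=\max\bigl(\{0\}\cup\{l\in[1,j]:x_l<x_{j+1}\}\bigr).$$
The table gives
$$\begin{aligned}
U_{ij}\notin\mathcal T_x&\iff i\le k_{j-1},\\
V_i^\pm\notin\mathcal T_x&\iff y_i\pm x_0<0,\\
W_{ij}\notin\mathcal T_x&\iff y_j<|x_0|\ \text{ or }\ y_i+y_j<0\qquad(i\le j).
\end{aligned}\tag{5}$$

For a weakly increasing sequence $y$ with no entry equal to $\pm x_0$, define $\xi(x_0;y)=(I,a,b)$ by
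$$a=\#\{i:y_i<-x_0\},\qquad b=\#\{i:y_i<x_0\},$$
$$I=\{(i,j):\max(y_i,y_j)<|x_0|\ \text{ or }\ y_i+y_j<0\}.$$
This triple satisfies (4). Indeed, if $(i,j)\in I$ and $j>a\vee b$, then $y_i<-y_j<-|x_0|$, so $i\le a\wedge b$.

By (5), the assignment $\mathcal T_x\mapsto(k,\xi(x_0;y))$ is a well-defined order embedding
$$(\operatorname{tors}Q)^{\mathrm{op}}\hookrightarrow\mathbb Z^{n-1}\times X^D[n].\tag{6}$$

*Step 3: the image.* In a run of $(\mathsf{RP})^{n-1}\mathsf R$, call the initial element $0$ and the inserted elements $1,\dots,n$. The sequence $k$ of Step 2 is a record for this word. Indeed, by induction, the chain after the insertion of $j$ consists of $0$ and the positions of the right-to-left minima of $x_1,\dots,x_j$.

Write the final chain as $\{0=g_0<g_1<\dots<g_m=n\}$, and define $f_k:[m]\to[n]$ by $f_k(t)=g_t$. The numbers $z_t=x_{g_t}$, for $1\le t\le m$, are strictly increasing, and $y_i=z_t$ for $g_{t-1}<i\le g_t$. Therefore
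$$\xi(x_0;y)=X^D(f_k)\,\xi(x_0;z).$$

Every record $k$ comes from some $x$. To see this, choose each $x_{j+1}$ larger than the values at the nonzero elements $\le k_j$ of the current chain, and smaller than the values at its elements $>k_j$. Applying an increasing bijection of $\mathbb R$ to $x_1,\dots,x_n$, we can also prescribe $z_1<\dots<z_m$.

Every $(I,a,b)\in X^D[m]$ has the form $\xi(x_0;z)$. Put $\alpha=a\wedge b$ and $\beta=a\vee b$. Take $x_0=1$ if $a\le b$, and $x_0=-1$ otherwise. Choose
$$z_1<\dots<z_\alpha<-1<z_{\alpha+1}<\dots<z_\beta<1<z_{\beta+1}<\dots<z_m.$$
By (4), $I$ is determined by its intersection with the rectangle $[1,\alpha]\times[\beta+1,m]$. Every lower set of this rectangle is obtained from a suitable interleaving of $-z_\alpha<\dots<-z_1$ with $z_{\beta+1}<\dots<z_m$. All these conditions are open, so $x$ can be taken generic.

Thus the image of (6) is
$$\{(k,X^D(f_k)\eta):k\in\mathrm{St}_n,\ \eta\in X^D[m_k]\}.$$
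If $k\le k'$, then $f_k=f_{k'}\circ f_{k'k}$, where $f_{k'k}$ is the transition map of $\mathrm{St}_n$. Also, $X^D(f_{k'})$ is an order embedding, because $f_{k'}$ has a left inverse in $\Delta_\bullet$. So the order on the image is that of $\mathrm{St}_n\ltimes X^D$.

*Step 4: types $A$ and $B$.* Deleting the vertex $-$ leaves only the modules $U_{ij}$ and $V_i^+$. The same proof, keeping only the coordinate $a$ of $\xi$, gives $\mathrm{St}_n\ltimes X^A$.

For type $B$ we use folding. Let $\sigma$ exchange the vertices $+$ and $-$. The isomorphism of [IT] between torsion classes and $c$-sortable elements matches indecomposables with inversions, so it commutes with $\sigma$. Here $c$ can be written with $s_+$ and $s_-$ adjacent.

The $\sigma$-fixed subgroup of $W(D_{n+1})$ is $W(B_n)$, with generators $s_1,\dots,s_{n-1},s_+s_-$ and with the induced weak order. The $c$-sorting word of a fixed element always takes $s_+$ and $s_-$ together, so it is the type $B$ sorting word of that element. Hence the fixed sortable elements form a Cambrian lattice of type $B_n$. By (5), $\sigma$ exchanges $a$ and $b$ and fixes $k$ and $I$. Its fixed subposet is therefore $\mathrm{St}_n\ltimes X^B$. ∎

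Types $B_n$ and $C_n$ have the same Cambrian lattices. By [L1, Gog], it suffices to prove Theorem A for one Cambrian lattice of each type. Theorem 3 gives
$$\mathrm{St}_n\ltimes X\ \sim\ \mathrm{Qu}_n\ltimes X\qquad\text{for }X=X^A,\ X^B,\ X^D.\tag{7}$$
It remains to compare the right-hand side with $J(\Phi^+)$.

## 6. Root posets from a queue

The operations $\mathsf L$ and $\mathsf P$ preserve the property that all transition maps are standard inclusions. Hence
$$\mathrm{Qu}_n=\{(p_1,\dots,p_{n-1}):0\le p_i\le p_{i-1}+1\},\qquad p_0=0,$$
with the componentwise order. The chain at $p$ is $[m(p)]$, where $m(p)=p_{n-1}+1$.

Use the vectors $e_0=\epsilon_0$ and $e_i=\epsilon_{n+1-i}$ for $1\le i\le n$. In types $A_n$, $C_n$ and $D_{n+1}$, the roots $e_j-e_i$ with $1\le i<j\le n$ form a lower set $\Psi$, which is the root poset of type $A_{n-1}$. The other positive roots are as follows.

| Type | Additional simple roots | Positive roots outside $\Psi$ |
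|---|---|---|
| $A_n$ | $e_1+e_0$ | $e_j+e_0$ |
| $C_n$ | $2e_1$ | $e_i+e_j$ with $1\le i\le j$ |
| $D_{n+1}$ | $e_1\pm e_0$ | $e_j\pm e_0$, and $e_i+e_j$ with $1\le i<j$ |

Given a lower set of $\Psi$, let $p_i$ be the number of its roots of the form $e_j-e_{n-i}$. This identifies $J(\Psi)$ with $\mathrm{Qu}_n$.

A root outside $\Psi$ with largest index $j$ lies above exactly those roots of $\Psi$ whose indices are at most $j$. All of these belong to the lower set $p$ if and only if $j\le m(p)$. Consequently:

> $(*)$ A lower set of $\Phi^+$ is a pair consisting of $p\in\mathrm{Qu}_n$ and a lower set of $\Phi^+\setminus\Psi$ that uses only indices $\le m(p)$. Inclusion is the componentwise order on these pairs.

**Type $A_n$.** The poset $\Phi^+\setminus\Psi$ is a chain, so $(*)$ gives $J(\Phi^+)\cong\mathrm{Qu}_n\ltimes X^A$.

**Types $B_n$ and $C_n$.** In type $C_n$, the roots $e_i+e_j$ with $i\le j$ are ordered componentwise in $(i,j)$. Their lower sets correspond to symmetric lower sets of a square. So $(*)$ gives $J(\Phi^+)\cong\mathrm{Qu}_n\ltimes X^B$. The root posets of $C_n$ and $B_n$ are isomorphic: fix $\Psi$ and send $e_i+e_j$ to $e_{i-1}+e_j$, reading $e_0$ as $0$.

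Together with (7), this proves Theorem A in types $A$, $B$ and $C$.

**Type $G_2$.** Apply Lemma 1 over $\{0<1\}$, with $F_0=[1]$, $F_1=[5]$, $\ell=\mathsf Lf$ and $r=\mathsf Rf$, where $f:[0]\to[4]$. The poset $\int r$ consists of a bottom, a top, and two incomparable chains of sizes $1$ and $5$ between them. This is the Cambrian lattice. The poset $\int\ell$ is a square with a four-element chain on top, which is $J(\Phi^+)$.

## 7. Type $D$

In type $D$, the poset $\mathrm{Qu}_n\ltimes X^D$ is not yet $J(\Phi^+)$. We connect the two by $n$ applications of Lemma 2.

For $0\le t\le n$, let $H_t$ be the set of tuples $(p;a,b;c_1,\dots,c_n)$, with $p\in\mathrm{Qu}_n$ and $a,b,c_i\in[m(p)]$, such that:

1. $c_1\ge\dots\ge c_t\ge a\vee b$ and $a\wedge b\ge c_{t+1}\ge\dots\ge c_n$;
2. $c_i=a\vee b$ whenever $a\wedge b<i\le t$;
3. for each $i>t$, either $c_i=0$ or $c_i>i$.

Order $H_t$ componentwise.

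**Lemma 5.** *We have $H_0\cong J(\Phi^+(D_{n+1}))$ and $H_n\cong\mathrm{Qu}_n\ltimes X^D$.*

*Proof.* Expanding in simple roots gives the order on $\Phi^+\setminus\Psi$:

- the roots $e_j+e_0$ and the roots $e_j-e_0$ form two mutually incomparable chains;
- the roots $e_i+e_j$, with $1\le i<j$, are ordered componentwise;
- $e_l\pm e_0\le e_i+e_j$ if and only if $l\le j$, and there are no other relations.

Given a lower set, let $a$ and $b$ be the sizes of its intersections with the two chains. Let $c_i$ be the largest $j>i$ for which it contains $e_i+e_j$, or $0$ if there is none. The possible tuples are exactly those satisfying conditions 1 and 3 with $t=0$. Now $(*)$ gives the first isomorphism.

For the second, take $(I,a,b)\in X^D[m(p)]$ and put
$$c_i=\max\bigl(a\vee b,\ \text{length of row }i\text{ of }I\bigr).$$
By (4), we have $c_i=a\vee b$ for $i>a\wedge b$. The earlier $c_i$ form an arbitrary weakly decreasing sequence between $a\vee b$ and $m(p)$. We recover $I$ as the union of the rows $\{i\}\times[1,c_i]$, for $i\le a\vee b$, and their transposes. Both constructions are monotone. ∎

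**Proposition 6.** *For $1\le t\le n$, we have $H_t\sim H_{t-1}$.*

*Proof.* Call an element of either poset *low* if $a\wedge b<t$, and *high* otherwise. The high elements form an upper set. Write $\hat c=(c_i)_{i\ne t}$, and define
$$(u,v)=\begin{cases}
(0,0)&\text{on low elements of either poset},\\
(a\wedge b,\ c_t)&\text{on high elements of }H_t,\\
(c_t\vee t,\ a\vee b)&\text{on high elements of }H_{t-1}.
\end{cases}$$
On each of the two posets, consider the map
$$(p;a,b;c)\longmapsto\bigl((p,\hat c,u,v),\,a,\,b\bigr).\tag{8}$$

This map is monotone. It is an order embedding, because $c_t$ is a monotone function of the new coordinates. In $H_t$, we have $c_t=\max(v,a,b)$. In $H_{t-1}$, we have $c_t=u$ if $u>t$, and $c_t=0$ otherwise.

*Low elements.* A low element has $c_t=a\vee b$ in $H_t$, and $c_t=0$ in $H_{t-1}$. In both posets, the conditions on the other coordinates reduce to
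$$c_1\ge\dots\ge c_{t-1}\ge a\vee b,\qquad c_i=a\vee b\ \ (a\wedge b<i<t),\qquad c_i=0\ \ (i>t).$$
So the low elements of the two posets have the same image $O$ under (8).

*High elements.* For these, condition 2 is vacuous. Let $Z$ be the set of tuples $(p,\hat c,u,v)$ such that
$$m(p)\ge c_1\ge\dots\ge c_{t-1}\ge v\ge u\ge c_{t+1}\ge\dots\ge c_n\ge0,\qquad u\ge t,$$
and such that $c_i=0$ or $c_i>i$ for each $i>t$. The coordinates $u$ and $v$ are monotone functions on $Z$. By definition, the high elements of $H_t$ map onto $Z_-$.

The high elements of $H_{t-1}$ map onto $Z_+$. Indeed, $c_t\mapsto u=c_t\vee t$ is a bijection from $\{0,t+1,t+2,\dots\}$ to $\{t,t+1,\dots\}$. The two inequalities $a\wedge b\ge t$ and $a\wedge b\ge c_t$ together say that $a\wedge b\ge u$. Finally, if $t<n$, then $c_t\ge c_{t+1}$ is equivalent to $u\ge c_{t+1}$, because $c_{t+1}$ is either $0$ or greater than $t+1$.

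Let $Y$ be the union of $Z$ and the set of first components of elements of $O$, ordered componentwise. Then $Z$ is the upper set of $Y$ defined by $u\ge t$. For $(y,a,b)\in O$ and $z\in Z$, we have $a\wedge b<t\le u(z)$. Lemma 2 gives
$$H_t\cong O\cup Z_-\ \sim\ O\cup Z_+\cong H_{t-1}.\qquad∎$$

Combining (7), Lemma 5 and Proposition 6, we obtain
$$\mathrm{St}_n\ltimes X^D\ \sim\ H_n\sim H_{n-1}\sim\dots\sim H_0\ \cong\ J(\Phi^+(D_{n+1})).$$
By Proposition 4, this completes the proof of Theorem A. ∎

## 8. Proof of Theorem C

By [L2], it suffices to treat one orientation of each diagram, and rank one is trivial. Let $Q$ be the quiver of Section 5.

Submodules of projective $KQ$-modules are projective. So a torsion class contains no nonzero projective if and only if its torsion-free class contains $KQ$. By duality, such torsion-free classes correspond to the torsion classes of $Q^{\mathrm{op}}$ containing all injectives, and hence to the basic tilting modules of $Q^{\mathrm{op}}$.

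The indecomposable projectives of $Q$ are the $U_{1j}$ and $V_1^\pm$. By (5), the tilting poset of $Q^{\mathrm{op}}$ is therefore the subposet of $\mathrm{St}_n\ltimes X^D$ on which all $k_j\ge1$ and $a,b\ge1$.

The condition $k_j\ge1$ for all $j$ says that the element $1$ is never deleted. These records form the base $\mathrm{St}_{n-1}\mathsf L$. The condition $a,b\ge1$ defines a chain subfunctor $X^+\subseteq\mathsf LX^D$, because every map $\mathsf Lf$ sends positive elements to positive elements. So the tilting poset is $\mathrm{St}_{n-1}\ltimes X^+$. By Theorem 3, it is derived equivalent to $\mathrm{Qu}_{n-1}\ltimes X^+$.

Let $H_t^+\subseteq H_t$ be defined by $a,b\ge1$ and $p_i\ge1$ for all $1\le i<n$. The substitution $p=(1,p'_1+1,\dots,p'_{n-2}+1)$ identifies $\mathrm{Qu}_{n-1}\ltimes X^+$ with $H_n^+$.

The proof of Proposition 6 also gives $H_t^+\sim H_{t-1}^+$. We impose the condition on $p$ in both $Z$ and $O$. We impose $a,b\ge1$ in $O$, and it is automatic for high elements. Finally, $H_0^+$ consists of the lower sets of $\Phi^+$ that contain every simple root. This proves type $D$.

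In type $A$, delete the vertex $-$ and use $X^A$. The same argument applies, and no step using Lemma 2 is needed. ∎
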